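\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{MAT-free saturated arrangements and a counterexample on localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
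Tran-Tsujie proved that the MAT-free graphic arrangements are exactly those of strongly chordal graphs.
We extend their theorem to all saturated arrangements over any field, that is, to the arrangements whose round flats are modular.
Such an arrangement is MAT-free if and only if it is supersolvable and none of its localizations is a sun.
We also determine the MAT-free graphic monomial arrangements and $q$-deformations of graphic arrangements.
The main tool is a graded poset, attached to any MAT-partition of any arrangement, which generalizes the root poset.
It follows that localizations of MAT-free saturated arrangements are MAT-free.
Without saturation this fails, already for a subarrangement of the Weyl arrangement of type $B_6$.
This answers a question of Cuntz-M\"ucksch in the negative.
\end{abstract}

{\footnotesize \textit{Keywords}: hyperplane arrangement, MAT-free arrangement, strongly chordal graph, saturated matroid, root poset, localization}

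{\footnotesize \textit{2020 MSC}: 52C35, 05B35, 13N15}

\tableofcontents

\section{Introduction}

A hyperplane arrangement is \emph{MAT-free} if it can be built from the empty arrangement by repeated use of the multiple addition theorem (MAT) of Abe-Barakat-Cuntz-Hoge-Terao \cite{ABCHT} (cf.\ Definition \ref{def:MAT}).
The notion is due to Cuntz-M\"ucksch \cite{CM}, who classified the MAT-free reflection arrangements.
Its first examples are the ideal subarrangements of Weyl arrangements.
Tran-Tsujie \cite{TT} showed that for graphic arrangements MAT-freeness amounts to \emph{strong chordality} of the graph (cf.\ Theorem \ref{thm:TT}).
Tran-Tran-Tsujie \cite{TTT1,TTT2} went on to describe the MAT-partitions of graphic arrangements by vines, and related them to single-peaked domains.

We are interested in how far the theorem of Tran-Tsujie extends beyond graphs.
The matroid counterparts of cliques are the \emph{round} flats.
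Mayhew-Probert \cite{MP} call a matroid \emph{saturated} if its round flats are modular, and show that supersolvable saturated matroids behave like chordal graphs.
Every graphic arrangement is saturated.
So are the $q$-deformations of graphic arrangements of Nian-Tsujie-Uchiumi-Yoshinaga \cite{NTUY}, and the generalized parallel connections of projective geometries studied by Douthitt-Oxley \cite{DO}.

Our main result characterizes MAT-freeness in the whole saturated class (cf.\ Theorem \ref{thm:main}), and its graphic case is the theorem of Tran-Tsujie.
The same tools settle the graphic monomial arrangements considered by Nian \cite{N}, which in general are not saturated (cf.\ Theorem \ref{thm:deform}).
Table \ref{tab:summary} collects the results.

\begin{table}[htbp]
\centering
{\renewcommand\arraystretch{1.4}
\begin{tabular}{c|c|c}
Arrangement class & Criterion for MAT-freeness & Location\\
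\hline\hline
graphic & the graph is strongly chordal & \cite{TT}\\
\hline
\textbf{saturated} & \textbf{supersolvable and sun-free} & \textbf{Theorem \ref{thm:main}}\\
\hline
\textbf{monomial, $q$-deformed} & \textbf{the graph is strongly chordal} & \textbf{Theorem \ref{thm:deform}}
\end{tabular}}
\caption{Characterizations of MAT-freeness. The rows in bold are proved here.}
\label{tab:summary}
\end{table}

Cuntz-M\"ucksch \cite[Problem 48]{CM} asked whether every localization of an MAT-free arrangement is MAT-free.
This was confirmed for graphic arrangements in \cite{TT}, and our main result confirms it for saturated ones.
We show that in general the answer is no.
Over every field, the graphic arrangement of the $3$-sun is a localization of a supersolvable MAT-free arrangement (cf.\ Theorem \ref{thm:counter}).
So saturation cannot be dropped from the main result, and no list of forbidden localizations characterizes MAT-freeness in type $B$.

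The principal new ingredient is a \emph{root poset} for an arbitrary MAT-partition (cf.\ Theorem \ref{thm:poset}).
A poset of this kind was asked for in \cite[Problem 47]{CM} and found for graphs in \cite{TTT1}.
We prove that it is graded and that its principal ideals are round.
In a saturated arrangement this forces every maximal round flat to be an ideal.
For the converse direction we prove a version for subspaces of the nest point theorem for totally balanced hypergraphs (cf.\ Proposition \ref{prop:nest}).

The paper proceeds as follows.
In \S\ref{sec:main} we fix terminology and state the results.
In \S\ref{sec:more} we study saturated arrangements and recall facts on hypergraphs.
In \S\ref{sec:nec} we construct the root poset and prove that MAT-freeness implies strong chordality.
In \S\ref{sec:suf} we prove the converse, complete the proofs and give the counterexample.
Remarks and open problems are in \S\ref{sec:rem}.

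\section{Arrangements, flats and statement of the main results}
\label{sec:main}

\subsection{Round and modular flats}

For background on arrangements we refer to \cite{OT}.
Let $\A$ be a finite set of linear hyperplanes in $V=\K^\ell$, where $\K$ is a field.
We use the same letter for a hyperplane and for a linear form defining it.
For $\B\subseteq\A$, let $\sn{\B}\subseteq V^*$ be the span of $\B$, and put
\[
\rank\B=\dim\sn{\B},\qquad \cl(\B)=\{H\in\A\mid H\in\sn{\B}\}.
\]
A \textbf{flat} is a set of the form $\cl(\B)$.
Thus for us the flats are the \textbf{localizations} of $\A$, and each flat is itself an arrangement.
Flats of rank $2$, $3$ and $\rank\A-1$ are called \textbf{lines}, \textbf{planes} and \textbf{coatoms}.
A line is \textbf{long} if it has at least three elements.
A \textbf{basis} of $\A$ is a maximal independent subset, and a \textbf{circuit} is a minimal dependent subset.

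A flat $F$ is \textbf{modular} if $\sn{F}\cap\sn{F'}=\sn{F\cap F'}$ for all flats $F'$.
In that case $F\cap F'$ is modular in $F'$.
A coatom is modular exactly when it meets every line.
The arrangement is \textbf{supersolvable} if there is a chain of flats $\varnothing=F_0\subset\dots\subset F_r=\A$ in which each term is a modular coatom of the next.
Flats of supersolvable arrangements are supersolvable \cite{St}.

\begin{definition}[Saturated arrangements \cite{MP}]
A subset $\B\subseteq\A$ is \textbf{round} if, whenever it lies in the union of two flats, it lies in one of them.
A maximal round flat is a \textbf{rotunda}.
The arrangement $\A$ is \textbf{saturated} if all its round flats are modular.
\end{definition}

Long lines are round, the closure of a round set is round, and flats of a saturated arrangement are saturated.
For a simple graph $G$ on $\{1,\dots,\ell\}$, the graphic arrangement $\A_G$ consists of the forms $x_i-x_j$ for the edges $ij$.
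Its round flats are the complete subgraphs, it is always saturated, and it is supersolvable exactly when $G$ is chordal \cite{MP,St}.

\subsection{MAT-free arrangements and the main results}

For $\B\subseteq\A$ and $H\in\A\setminus\B$, put
\[
\delta(\B,H)=|\B|-|\{H\cap K\mid K\in\B\}|=\sum_L\bigl(|L\cap\B|-1\bigr),
\]
where $L$ runs over the lines that contain $H$ and meet $\B$.

\begin{definition}[MAT-labelings \cite{CM,TT}]
\label{def:MAT}
Given $\lambda\colon\A\to\mathbb Z_{>0}$, write $\pi_k=\lambda^{-1}(k)$ and $\A_k=\pi_1\cup\dots\cup\pi_k$.
We call $\lambda$ an \textbf{MAT-labeling} if the following hold for all $k\ge1$.
\begin{enumerate}[(MP1)]
\item $\pi_k$ is independent.
\item $\cl(\pi_k)\cap\A_{k-1}=\varnothing$.
\item $\delta(\A_{k-1},H)=k-1$ for all $H\in\pi_k$.
\end{enumerate}
An arrangement with an MAT-labeling is \textbf{MAT-free}.
\end{definition}

These conditions are unchanged by field extension, so we may assume that $\K$ is infinite.
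Condition (MP2) is taken from \cite{TT}.
It agrees with the condition in \cite{CM} over infinite fields; Hoge-R\"ohrle \cite{HR} discuss the difference over finite fields.
The labels that occur form an initial segment of $\mathbb Z_{>0}$ \cite[proof of Proposition 4.1]{TT}, so the nonempty $\pi_k$ form an MAT-partition.
The MAT then gives the following.

\begin{theorem}[\cite{ABCHT,CM}]
\label{thm:MAT}
If $\A$ has an MAT-labeling, then $\A$ is free, and for each $k\geq1$ exactly $|\pi_k|$ of its exponents are at least $k$.
\end{theorem}

The \textbf{$k$-sun} ($k\ge3$) arises from a complete graph with a Hamiltonian cycle of length $k$ by adding, for each edge of the cycle, a new vertex adjacent to the two ends of that edge.
A chordal graph with no induced sun is \textbf{strongly chordal}.

\begin{theorem}[Tran-Tsujie {\cite[Theorem 2.10]{TT}}]
\label{thm:TT}
A simple graph $G$ is strongly chordal exactly when $\A_G$ is MAT-free.
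\end{theorem}

\begin{definition}[Suns and strongly chordal arrangements]
\label{def:sun}
A flat $F$ is a \textbf{sun} if $F=R\cup L_1\cup\dots\cup L_k$, where
\begin{enumerate}[(1)]
\item $R$ is a round flat spanned by a circuit $\{p_1,\dots,p_k\}$,
\item $L_i$ is a long line through $p_i$ for each $i$,
\item $\rank F=\rank R+k$.
\end{enumerate}
An arrangement is \textbf{strongly chordal} if it is supersolvable and none of its flats is a sun.
\end{definition}

The suns of $\A_G$ are the edge sets of the induced suns of $G$.
Hence $\A_G$ is strongly chordal if and only if $G$ is, and our main result contains Theorem \ref{thm:TT}.
The terms in its third condition are defined in \S\ref{sec:more}.

\begin{theorem}[MAT-freeness and strong chordality]
\label{thm:main}
For a saturated arrangement $\A$ over any field, the following are equivalent.
\begin{enumerate}[(1)]
\item $\A$ is MAT-free.
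\item $\A$ is strongly chordal.
\item $\A$ has a basis $\Delta$ such that each rotunda $C$ is complete and spanned by $C\cap\Delta$, and the sets $C\cap\Delta$ form a totally balanced hypergraph.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:local}
Every localization of an MAT-free saturated arrangement is MAT-free.
\end{corollary}

Let $\Gamma\subseteq\K^\times$ be a subgroup of finite order $r$.
The \textbf{graphic monomial arrangement} $\M(G,r)$ consists of all $x_i$ and all $x_i-\zeta x_j$ with $ij$ an edge and $\zeta\in\Gamma$.
For $r=2$ it is a Weyl subarrangement of type $B$.
If $\FF_q\subseteq\K$, the \textbf{$q$-deformation} $\A_G^q$ consists of all nonzero $\FF_q$-linear forms whose variables are indexed by a clique of $G$.
Both arrangements are free exactly when $G$ is chordal \cite{N,NTUY}.

\begin{theorem}[Deformations of graphic arrangements]
\label{thm:deform}
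Let $\A$ be $\M(G,r)$ or $\A_G^q$.
Then $\A$ is MAT-free if and only if $G$ is strongly chordal.
\end{theorem}

\begin{theorem}[Failure of localization]
\label{thm:counter}
Over every field there is a supersolvable MAT-free arrangement of rank $6$ having the graphic arrangement of the $3$-sun as a localization.
In characteristic different from $2$, it can be chosen as a set of $19$ hyperplanes of the Weyl arrangement of type $B_6$.
In particular, MAT-freeness is not closed under localization.
\end{theorem}

\section{More on saturated arrangements and hypergraphs}
\label{sec:more}

\subsection{Complete flats}

We begin with two general observations.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}[(1)]
\item If any two elements of $N\subseteq\A$ span a long line, then $N$ is round.
\item Let $\A=\A'\cup C$, where $\A'$ and $C$ are flats with $\sn{\A'}\cap\sn{C}=\sn{\A'\cap C}$.
If $Y$ is a modular coatom of $C$ containing $\A'\cap C$, then $\A'\cup Y$ is a modular coatom of $\A$.
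\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $N\subseteq F_1\cup F_2$ for flats $F_1,F_2$, and that $n_i\in N\setminus F_i$ for $i=1,2$.
Each $F_i$ contains at most one element of the long line $\cl(n_1,n_2)$.
Therefore $F_1\cup F_2$ cannot contain $\cl(N)$.
This shows that the flat $\cl(N)$ is round, and assertion (1) is meant and used only in this sense: \emph{the flat spanned by $N$ is round}.

(2) We have $\sn{\A'\cup Y}\cap\sn{C}=\sn{Y}+(\sn{\A'}\cap\sn{C})=\sn{Y}$, so $\A'\cup Y$ is a coatom.
Any two elements outside it lie in $C\setminus Y$, and their line meets $Y$.
\end{proof}

\begin{definition}[Complete flats]
A flat of rank $m\le2$ is \textbf{complete} if it is round.
A flat of rank $m\ge3$ is \textbf{complete} if there are independent forms $n_1,\dots,n_m$ such that the flat consists of either
\begin{enumerate}[(1)]
\item all $n_a$ and all $n_a-n_b$ (\textbf{braid type}), or
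\item all nonzero $\FF_q$-linear combinations of the $n_a$, for a finite subfield $\FF_q\subseteq\K$ (\textbf{projective type}).
\end{enumerate}
A flat $F$ is \textbf{full} if, for each $H\in F$, it is spanned by $H$ and the long lines of $F$ through $H$.
\end{definition}

We identify a flat of braid type with the edge set of the complete graph on $m+1$ vertices.
Its round flats and its modular flats are then both the complete subgraphs.
In projective type every flat is round and modular.
The next lemma follows by inspection.

\begin{lemma}
\label{lem:complete}
Let $C$ be a complete flat of rank $m$.
\begin{enumerate}[(1)]
\item $C$ is round and full.
\item A flat of $C$ is complete if it is round, or modular in $C$, or spanned by a circuit, or spanned by two long lines with a common element.
\item Every round flat of $C$ belongs to a chain $\varnothing=S_0\subset\dots\subset S_m=C$ of round flats, and every round coatom of $C$ is modular in $C$.
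\item The numbers $e_j=|S_j\setminus S_{j-1}|$ do not depend on the chain, and $1=e_1<\dots<e_m$.
The nonzero exponents of $S_j$ are $e_1,\dots,e_j$.
\end{enumerate}
\end{lemma}

The way a field is produced in the following proof is familiar from the work of Kahn-Kung \cite{KK}.

\begin{proposition}
\label{prop:classify}
A round saturated arrangement $C$ with a modular coatom is complete.
In particular, all round flats of a supersolvable saturated arrangement are complete.
\end{proposition}

\begin{proof}
We may assume $m=\rank C\ge3$.
Let $Y$ be a modular coatom and $N=C\setminus Y$.
Let $\varphi$ be a functional on $\sn{C}$ with kernel $\sn{Y}$, and scale the forms in $N$ so that $\varphi=1$ on $N$.
By modularity, $n-n'\in Y$ for distinct $n,n'\in N$.
By Lemma \ref{lem:basic}(1), every subset of $N$ spans a round, hence modular, flat.

Since $C=Y\cup\cl(N)$ is round, $N$ contains a basis $n_1,\dots,n_m$ of $C$.
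All coordinate coatoms for this basis are modular.
So eliminating a coordinate between two elements of $C$ gives an element of $C$.
In particular, eliminating against $n_a$ deletes the $a$-th coordinate.

Suppose first that $N=\{n_1,\dots,n_m\}$.
Deleting a nonzero coordinate of $y\in Y$ gives an element on which $\varphi\neq0$, that is, a multiple of some $n_b$.
So $y$ is a multiple of some $n_a-n_b$, and $C$ has braid type.

Suppose now that $N$ has a further element $n$.
Then $C$ has an element $w$ with exactly three nonzero coordinates.
Indeed, if $n$ has at least three we delete the surplus, and if it has two we subtract a basis vector outside its support.
Say $w=c_1n_1+c_2n_2+c_3n_3$.

Put $\Gamma_{ab}=\{t\in\K^\times\mid n_a-tn_b\in C\}$.
Then $1\in\Gamma_{ab}$, and elimination gives $\Gamma_{ab}\Gamma_{bc}\subseteq\Gamma_{ac}$ for distinct $a,b,c$.
Hence all $\Gamma_{ab}$ equal one finite group $\Gamma$.
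Deleting coordinates of $w$ shows that $-c_2/c_1$, $-c_3/c_2$ and $-c_1/c_3$ lie in $\Gamma$, and so does their product $-1$.
By deleting coordinates again, we see that every element of $C$ can be scaled to have coordinates in $\FF=\Gamma\cup\{0\}$.
Scale $w$ in this way.
Eliminating between $w$ and $n_3-tn_2$ gives $c_2+tc_3\in\FF$ for all $t\in\Gamma$.
Thus $1+\Gamma\subseteq\FF$, and $\FF$ is a field.
Since $|\FF|+1$ is the largest size of a line of $C$, this field does not depend on the basis chosen in $N$.

Any two elements of $N$ belong to such a basis, so $N$ contains the affine $\FF$-line through them.
If $|\FF|>2$, this makes $N$ an affine $\FF$-space.
If $|\FF|=2$, any three elements of $N$ belong to such a basis.
Eliminating against the forms $n_a-n_b$ moves the support of $w$ onto these three elements, so their sum is in $N$, and again $N$ is an affine $\FF$-space.
Therefore $N$ consists of all $\FF$-vectors with $\varphi=1$.
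Their differences give all $\FF$-vectors with $\varphi=0$, so $C$ has projective type.
\end{proof}

The next lemma is a form of the rotunda tree of Mayhew-Probert \cite{MP}.
We prove the statement that we need.

\begin{lemma}[Rotunda trees]
\label{lem:tree}
The rotundas of a supersolvable saturated arrangement $\A$ are the vertices of a tree with the following property.
For each edge $C_1C_2$, the unions $\B_1,\B_2$ of the rotundas on its two sides are flats, and $\sn{\B_1}\cap\sn{\B_2}=\sn{C_1\cap C_2}$.
\end{lemma}

\begin{proof}
We use induction on the rank, the empty arrangement being trivial.
Let $Y$ be a modular coatom, $N=\A\setminus Y$, $C=\cl(N)$ and $S=C\cap Y$.
The flat $C$ is round by Lemma \ref{lem:basic}(1), hence complete, and so its modular coatom $S$ is round.
Every round flat lies in $Y$ or in $C$.
Thus the rotundas of $\A$ are $C$ and the rotundas of $Y$ other than $S$.

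Take a tree for $Y$ and a rotunda $C'\supseteq S$ of $Y$.
If $C'=S$, replace $C'$ by $C$.
Otherwise attach $C$ to $C'$ as a leaf; the new edge has sides $C$ and $Y$ and has the required property.
For an old edge, one side $\B_1\supseteq S$ gains $N$.
Since $\sn{\B_1\cup N}\cap\sn{Y}=\sn{\B_1}$, the property persists.
\end{proof}

\subsection{Totally balanced hypergraphs and special circuits}

A \textbf{hypergraph} is a family $\E$ of subsets of a finite set $\Delta$.
A \textbf{$\beta$-cycle} consists of distinct $b_1,\dots,b_k\in\Delta$ with $k\ge3$, and sets $E_1,\dots,E_k\in\E$ with
\[
E_i\cap\{b_1,\dots,b_k\}=\{b_i,b_{i+1}\}\qquad(\text{indices modulo }k).
\]
The hypergraph is \textbf{totally balanced} if it has no $\beta$-cycle.
This property passes to the traces on a subset of $\Delta$, and to the dual hypergraph, in which points and sets exchange roles.
A point is a \textbf{nest point} if the sets containing it form a chain.

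\begin{theorem}[\cite{BK,AF,Fa}]
\label{thm:TB}
\begin{enumerate}[(1)]
\item A totally balanced hypergraph on a nonempty set has a nest point.
\item A graph is strongly chordal if and only if its maximal cliques form a totally balanced hypergraph.
\end{enumerate}
\end{theorem}

The following refinement is also known (see, e.g., \cite{BB}), and is quickly deduced.

\begin{lemma}
\label{lem:outside}
Let $\E$ be totally balanced, and let $S\in\E\cup\{\varnothing\}$ with $S\ne\Delta$.
Then there is a nest point outside $S$.
\end{lemma}

\begin{proof}
We may assume $S,\Delta\in\E$.
Take a copy $(\Delta',\E')$ glued to $(\Delta,\E)$ along $S$.
We claim that $\E\cup\E'$ has no $\beta$-cycle.
A $\beta$-cycle with all its points in $S$ would give one in $\E$.
Otherwise, by symmetry, take a maximal run of consecutive points in $\Delta\setminus S$.
The sets of the cycle that meet the run belong to $\E$.
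Either they make up the whole cycle, or the run lies between two distinct points of $S$, and the set $S$ closes it to a $\beta$-cycle of $\E$.
This proves the claim.

So $\E\cup\E'$ has a nest point.
It is not in $S$, because $\Delta$ and $\Delta'$ are incomparable.
By symmetry we may take it in $\Delta\setminus S$.
\end{proof}

\begin{definition}[Special circuits]
Let $\U$ be a family of subsets of $\A$.
A circuit $Z=\{p_1,\dots,p_k\}$ is \textbf{special} for $\U$ if there are $U_1,\dots,U_k\in\U$ with $U_i\cap\cl(Z)=\{p_i\}$ for all $i$.
\end{definition}

Special circuits arise from $\beta$-cycles as follows.
\begin{quote}
$(*)$ Let $y_1,\dots,y_k$ be independent forms, $k\ge3$.
Let $U_i$ be a flat that contains $y_i-y_{i+1}$ and satisfies $\sn{U_i}\cap\sn{y_1,\dots,y_k}\subseteq\sn{y_i,y_{i+1}}$, for $i$ modulo $k$.
Then the forms $y_i-y_{i+1}$ make up a special circuit for $\{U_1,\dots,U_k\}$.
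\end{quote}
Indeed, the span of this circuit consists of the combinations of the $y_i$ with coefficient sum zero.

\section{MAT-freeness implies strong chordality}
\label{sec:nec}

\subsection{The root poset of an MAT-labeling}

In this subsection $\A$ is an arbitrary arrangement with an MAT-labeling $\lambda$.
By (MP1) and (MP2), among any three hyperplanes of a line the largest label occurs only once.

\begin{definition}[Root poset]
A \textbf{lower line} of $H$ is a line through $H$ with at least two elements of label less than $\lambda(H)$.
Write $K\prec H$ if $\lambda(K)<\lambda(H)$ and $K$ lies on a lower line of $H$.
The \textbf{root poset} of $\lambda$ is $\A$ with the partial order $\le$ generated by $\prec$.
An \textbf{ideal} is a downward closed subset, and $I(H)=\{K\mid K\le H\}$.
\end{definition}

Thus, of any three hyperplanes of a line, one lies above the other two.

\begin{lemma}
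\label{lem:ideal}
If $J$ is an ideal, then $\lambda|_J$ is an MAT-labeling and $J\cap\pi_1$ is a basis of $J$.
\end{lemma}

\begin{proof}
Conditions (MP1) and (MP2) pass to all subsets.
For $H\in J\cap\pi_k$, only the elements $K\prec H$ contribute to $\delta(\A_{k-1},H)$, and they lie in $J$.
This gives (MP3).
If $k>1$, then $H$ has a lower line, so it is in the span of two elements of $J$ of smaller label.
Hence the independent set $J\cap\pi_1$ spans $J$.
\end{proof}

Let $D(\B)$ be the module of polynomial derivations $\theta$ such that $K$ divides $\theta(K)$ for all $K\in\B$.
For $H\notin\B$, put
\[
b(\B,H)=\prod_L\alpha_L^{|L\cap\B|-1},
\]
where $L$ runs over the lines through $H$ that meet $\B$, and $\alpha_L$ is any element of $L\setminus\{H\}$.
This polynomial has degree $\delta(\B,H)$, and modulo $H$ it is well defined up to a nonzero scalar.
We use Terao's result \cite[Lemma 4.39 and Proposition 4.41]{OT} that
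\begin{equation}
\label{eq:B}
\theta(H)\in\bigl(H,\,b(\B,H)\bigr)\quad\text{for all }\theta\in D(\B).
\end{equation}

\begin{theorem}[Structure of the root poset]
\label{thm:poset}
Let $H\in\A$.
\begin{enumerate}[(1)]
\item If $H$ covers $K$, then $\lambda(H)=\lambda(K)+1$.
\item If $H$ covers $K$, then $\sn{I(H)}=\sn{I(K)}+\sn{H}$.
\item The set $I(H)$ is round.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $k=\lambda(K)$, $\B=I(H)\setminus\{H,K\}$ and $X=\cl(H,K)$.
Then $\B$ and $\B\cup\{K\}$ are ideals, and $X$ is a lower line of $H$, so $s=|X\cap\B|\ge1$.
Since $K$ is maximal in $\B\cup\{K\}$, any two elements of $\B$ on a line with $K$ have labels less than $k$.
Hence
\[
\delta(\B,K)=k-1,\qquad\delta(\B\cup\{H\},K)=k,\qquad\delta(\B,H)=\lambda(H)-2.
\]

By Lemma \ref{lem:ideal} and Theorem \ref{thm:MAT}, the exponents of $\B$ arise from those of $\B\cup\{K\}$ by replacing one $k$ by $k-1$.
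Comparing dimensions in degree $k-1$, we find a homogeneous $\eta\in D(\B)$ of that degree with $\eta(K)\notin(K)$.
If $\eta(H)$ were in $(H)$, then \eqref{eq:B} for $\B\cup\{H\}$ and $K$ would give $\eta(K)\in(K)$, for degree reasons.
So $\eta(H)\notin(H)$, and \eqref{eq:B} gives $k-1\ge\lambda(H)-2$.
Since $k<\lambda(H)$, this proves (1).

(2) By \eqref{eq:B} and the degrees just found, there are $c,c'\in\K^\times$ with
\begin{equation}
\label{eq:res}
\eta(H)\equiv cK^{s-1}f\pmod H,\qquad\eta(K)\equiv c'H^{s-1}g\pmod K.
\end{equation}
Here $f$ is a product of positive powers of the $\alpha_L$, over the lower lines $L\ne X$ of $H$, and $g$ is the corresponding product for $K$.
Write the elements of $X\cap\B$ as $H-a_iK$ with distinct $a_1,\dots,a_s\in\K^\times$.
Each of them divides
\[
K\eta(H)-H\eta(K)=K\,\eta(H-a_iK)-(H-a_iK)\,\eta(K).
\]
So this polynomial equals $h\prod_i(H-a_iK)$ for some polynomial $h$.
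Reduce modulo $H$ and modulo $K$, and use \eqref{eq:res}.
Up to nonzero scalars, we get $h\equiv f\pmod H$ and $h\equiv g\pmod K$.
Hence $f$ and $g$ are proportional modulo $(H,K)$, where none of their linear factors vanishes.
By unique factorization, the spaces $\sn{X\cup L}$ obtained from the lower lines $L\neq X$ of $H$ are the same as those obtained from the lower lines $L\ne X$ of $K$.

Let $T(H)$ be the span of $H$ and its lower lines.
We have shown that $T(H)=T(K)+\sn{H}$ whenever $H$ covers $K$.
By induction on the label, $I(H)\subseteq T(H)$.
Clearly $T(H)\subseteq\sn{I(H)}$, so the two spaces are equal and (2) follows.

(3) We use induction on $\lambda(H)$, the case of a minimal $H$ being trivial.
Let $I(H)\subseteq F_1\cup F_2$ with flats $F_1,F_2$, and let $H$ cover $K$.
We may assume $I(K)\subseteq F_1$.
If $H\in F_1$, then $I(H)\subseteq F_1$ by (2).
Suppose $H\notin F_1$.
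Each lower line of $H$ has three elements in $I(H)$, at most one of which is in $F_1$.
So it lies in $F_2$.
As these lines span $\sn{I(H)}$, we get $I(H)\subseteq F_2$.
\end{proof}

The next two lemmas take the place of \cite[Lemma 4.9 and Theorem 4.10]{TT}.
The idea of testing freeness on a union of cliques comes from that paper.

\begin{lemma}
\label{lem:forced}
Let $F$ be a full flat that is not properly contained in any $\cl(I(H))$.
Then $F$ is an ideal.
In particular, every full rotunda is an ideal.
\end{lemma}

\begin{proof}
Otherwise choose $H\in F$ of largest label with $I(H)\not\subseteq F$.
No element of $F$ lies above $H$, so $H$ lies above all other elements of each long line of $F$ through $H$.
As $F$ is full, $F\subsetneq\cl(I(H))$, a contradiction.
The last assertion follows from Theorem \ref{thm:poset}(3).
\end{proof}

\begin{lemma}
\label{lem:nospecial}
A family of ideals has no special circuit.
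\end{lemma}

\begin{proof}
Let $Z=\{p_1,\dots,p_k\}$ be a circuit, and let $J_i$ be ideals with $J_i\cap\cl(Z)=\{p_i\}$.
The ideal $\bigcup_iJ_i$ is free and has $Z$ as a localization.
So $Z$ is free \cite[Theorem 4.37]{OT}.
But $Z$ is the graphic arrangement of a $k$-cycle, which is free only for $k=3$.
Then one of $p_1,p_2,p_3$, say $p_3$, lies above the other two.
This gives $p_1\in J_3$, a contradiction.
\end{proof}

\subsection{Proof of the implication ``MAT-free $\Rightarrow$ strongly chordal''}

A \textbf{balanced cover} of $\A$ is a family $\U$ of complete flats with union $\A$, together with a basis $\Delta$ of $\A$, such that each $U\in\U$ is spanned by $U\cap\Delta$ and the sets $U\cap\Delta$ form a totally balanced hypergraph.

\begin{proposition}
\label{prop:cover}
Let $\A$ be saturated with an MAT-labeling.
Then its maximal complete flats and the basis $\Delta=\pi_1$ form a balanced cover.
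\end{proposition}

\begin{proof}
By Theorem \ref{thm:poset}, the flats $\cl(I(H))$ are round, and their rank drops by at most one when we pass down a cover relation.
So each of them has a round, hence modular, coatom, and is complete by Proposition \ref{prop:classify}.
By Lemma \ref{lem:forced}, the maximal complete flats are ideals.
By Lemma \ref{lem:ideal}, they are spanned by subsets of $\Delta$.

Suppose that there is a $\beta$-cycle.
Take a shortest one, with points $b_1,\dots,b_k\in\Delta$ and maximal complete flats $U_i\ni b_i,b_{i+1}$.
Put $X_i=U_{i-1}\cap U_i$.
This is an ideal containing $b_i$ and no other $b_j$.
It is modular in $U_i$, hence complete.

\emph{Case 1: $\bigcap_iU_i=\varnothing$.}
If two nonconsecutive $U_i$ met, they would share some $b\in\Delta$, since their intersection is an ideal.
Take a maximal run of consecutive $U_i$ that miss $b$.
This run and its two neighbors, closed up by the point $b$, would give a shorter $\beta$-cycle.
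So every hyperplane lies in at most two of the $U_i$, and these are consecutive.
For the ideal $J=\bigcup_iU_i$ and all $j$, we get
\[
|J\cap\pi_j|=\sum_i|U_i\cap\pi_j|-\sum_i|X_i\cap\pi_j|.
\]
A nonempty complete ideal has exactly one exponent equal to $1$, so it has one element fewer in $\pi_2$ than in $\pi_1$.
Hence $|J\cap\pi_2|=|J\cap\pi_1|=\rank J$.
Then $J\cap\pi_2$ spans $J$, contrary to (MP2).

\emph{Case 2: $\bigcap_iU_i\neq\varnothing$.}
This ideal contains some $p\in\Delta$, which is not one of the $b_j$.
Since $X_i$ is full, there is $y_i\in X_i$ with nonzero $b_i$-coordinate such that $\cl(p,y_i)$ is long.
The $b_j$-coordinate of $y_i$ vanishes for $j\ne i$.
Hence $p,y_1,\dots,y_k$ are independent, and their span $W$ satisfies
\[
W\cap\sn{U_i}=\sn{p,y_i,y_{i+1}}.
\]
The plane $\cl(p,y_i,y_{i+1})$ is round by Lemma \ref{lem:complete}(2).
So for $i<k$ it has an element $p_i$ lying on neither $\cl(p,y_i)$ nor $\cl(p,y_{i+1})$.

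The space $W'=\sn{p_1,\dots,p_{k-1}}$ maps injectively to $W/\sn{p}$.
In the coordinates given by $y_1,\dots,y_k$, its image is defined by one equation, all of whose coefficients are nonzero.
Hence $W'\cap\sn{U_i}$ is one-dimensional for every $i\le k$, and its generator involves both $y_i$ and $y_{i+1}$.
Since $U_k$ is modular, $W'\cap\sn{U_k}$ is spanned by some $p_k\in\A$.
Any $k-1$ of $p_1,\dots,p_k$ are independent modulo $p$.
So they form a circuit, which is special for the ideals $U_i$.
This contradicts Lemma \ref{lem:nospecial}.
\end{proof}

\begin{proposition}
\label{prop:coverSC}
Let $\A$ be saturated with a balanced cover $(\U,\Delta)$.
Then every round flat lies in a member of $\U$, and $\A$ is strongly chordal.
\end{proposition}

\begin{proof}
We prove the first assertion and supersolvability by induction on $|\U|$.
If $|\U|=1$, then $\A$ is complete and both are clear.
Otherwise apply Theorem \ref{thm:TB}(1) to the dual hypergraph.
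It gives $C\in\U$ such that the sets $C\cap U\cap\Delta$, for $U\in\U\setminus\{C\}$, form a chain.
Let the largest come from $U=C'$, and let $\A'$ be the union of $\U\setminus\{C\}$.
All spans involved are coordinate subspaces, so
\[
\sn{\A'}\cap\sn{C}=\sn{C\cap C'}.
\]
Thus $\A'$ is a flat, to which the induction hypothesis applies.
A round flat lies in $\A'$ or in $C$, so the first assertion follows.
The flat $C\cap C'$ is modular in $C$, hence round.
By Lemmas \ref{lem:complete}(3) and \ref{lem:basic}(2), a chain of modular coatoms leads from $\A$ down to $\A'$.
So $\A$ is supersolvable.

Suppose that $\A$ has a sun, written as in Definition \ref{def:sun}.
Then $R$ is complete, and each $L_i$ lies in some $U_i\in\U$.
The flat $U_i\cap R$ is modular in $R$, hence complete.
If it were larger than $\{p_i\}$, it would contain a long line $L$ through $p_i$.
The plane spanned by $L$ and $L_i$ would then be round, by Lemma \ref{lem:complete}(2) for $U_i$.
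But by the rank condition on the sun, this plane is $L\cup L_i$.
Hence $U_i\cap R=\{p_i\}$ for all $i$.

Let $\Delta_0\subseteq\Delta$ be the union of the supports of the $p_i$, and let $b$ be a nest point of the traces on $\Delta_0$.
Since the $p_i$ form a circuit, $b$ occurs in two of them, say $p_i$ and $p_j$.
So we may assume $U_i\cap\Delta_0\subseteq U_j$.
This gives $p_i\in U_j\cap R$, a contradiction.
\end{proof}

\section{Strong chordality implies MAT-freeness}
\label{sec:suf}

\subsection{Extension of labelings and nest coatoms}

We construct labelings one modular coatom at a time.
The following lemma holds for all arrangements.
For graphs it is the addition of an MAT-simplicial vertex \cite[Proposition 5.3]{TT}.

\begin{lemma}[Extension lemma]
\label{lem:ext}
Let $Y$ be a modular coatom of $\A$ with an MAT-labeling $\lambda$, and let $\A\setminus Y=\{H_1,\dots,H_n\}$.
Suppose that for all $s<t$ the element $H_{st}$ of $Y\cap\cl(H_s,H_t)$ has label less than $t$.
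Then setting $\lambda(H_t)=t$ gives an MAT-labeling of $\A$.
\end{lemma}

\begin{proof}
Each $\pi_k$ gains at most one element, which lies outside $\sn{Y}$.
So (MP1) holds, and $\cl(\pi_k)\cap Y$ is unchanged.
If $\cl(\pi_k)$ contained $H_s$ with $s<k$, then it would contain $H_k$ and $H_{sk}$.
The latter has label less than $k$, contrary to (MP2) for $Y$.
This proves (MP2).

A line through $H_k$ has exactly one element in $Y$.
If the line contains some $H_s$ with $s<k$, that element lies in $\A_{k-1}$.
Hence $\delta(\A_{k-1},H_k)=k-1$.
Finally let $H\in Y\cap\pi_k$.
No line through $H$ contains $H_s$ and $H_t$ with $s<t<k$, since $H=H_{st}$ would have label less than $t$.
So the lines not contained in $Y$ contribute nothing to $\delta(\A_{k-1},H)$, and (MP3) holds.
\end{proof}

The next result supplies suitable coatoms.

\begin{proposition}[Nest coatoms]
\label{prop:nest}
Let $C$ be a complete flat and $\U$ a family of round flats of $C$ with no special circuit.
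Let $S\in\U\cup\{\varnothing\}$ with $S\ne C$.
Then $C$ has a round coatom $Y\supseteq S$ such that the members of $\U$ not contained in $Y$ form a chain.
\end{proposition}

\begin{proof}
In rank one take $Y=\varnothing$.
In rank two, $\U$ has at most two members of rank one, since three would give a special circuit, and the assertion follows.

In braid type, the vertex sets of the members of $\U$ form a totally balanced hypergraph, by $(*)$.
Lemma \ref{lem:outside} gives a nest point that is not a vertex of $S$.
Deleting this vertex gives $Y$.

In projective type we regard the flats as subspaces of an $\FF_q$-vector space.
It suffices to find a basis such that each member of $\U$ is spanned by a subset of it.
Indeed, these subsets then form a totally balanced hypergraph by $(*)$.
Omitting from the basis a nest point outside $S$ leaves a basis of the required $Y$.

\emph{Step 1: we may assume that $\U$ is closed under intersection.}
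Suppose that adding $U\cap U'$ to $\U$, where $U,U'\in\U$, creates a special circuit $\{p_1,\dots,p_k\}$ with span $W$.
We may assume that $U\cap U'\cap W=\sn{p_1}$, that $p_2,\dots,p_k$ are cut out by members of $\U$, and that $W\not\subseteq U$.
Use $p_2,\dots,p_k$ as a basis of $W$.
The proper subspace $U\cap W$ contains $p_1$, which has full support.
So it contains a nonzero vector $u$ whose support $\sigma$ consists of basis vectors not in $U$.
Choose $u$ with $\sigma$ minimal.
Then $|\sigma|\ge2$ and $U\cap\sn{\sigma}=\sn{u}$.
Thus $\sigma\cup\{u\}$ is a special circuit for $\U$, a contradiction.

List the members of $\U$ as $U_1,U_2,\dots$ in order of nondecreasing dimension.

\emph{Step 2: for every $j$,}
\begin{equation}
\label{eq:dist}
U_j\cap\sum_{i<j}U_i=\sum_{i<j}(U_j\cap U_i).
\end{equation}
Suppose that $u$ lies in the left side but not in the right side.
Write $u=u_1+\dots+u_k$ with $u_t\in U_{i_t}$ and $i_t<j$, and choose $u$ and this expression with $k$ minimal.
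Then $k\ge2$ and the $u_t$ are independent.
So $\{u,u_1,\dots,u_k\}$ is a circuit; let $W$ be its span.

If $\dim(U_j\cap W)\ge2$, then $U_j\cap W$ is spanned by vectors that each involve fewer than $k$ of the $u_t$.
By minimality these lie in the right side, and so does $u$, a contradiction.
Next suppose that $U_{i_t}\cap W$ contains a vector $w$ involving some $u_s$ with $s\ne t$.
Then $u$ is a combination of $w$ and the $u_r$ with $r\neq s$.
Merging the terms in $w$ and $u_t$ gives a shorter expression, again a contradiction.
So the circuit is special, which is excluded.
This proves \eqref{eq:dist}.

\emph{Step 3: construction of the basis.}
Suppose that we have a basis of $\sum_{i<j}U_i$ such that each $U_i$ with $i<j$ is spanned by a subset.
Each $U_j\cap U_i$ is an earlier member of the list.
By \eqref{eq:dist}, the space $U_j\cap\sum_{i<j}U_i$ is therefore spanned by a subset of the basis.
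Extend this subset to a basis of $U_j$ and adjoin the new vectors.
This gives a basis of $\sum_{i\le j}U_i$ with the same property.
\end{proof}

\subsection{Proof of the implication ``strongly chordal $\Rightarrow$ MAT-free''}

We first turn the absence of suns into the hypothesis of Proposition \ref{prop:nest}.

\begin{lemma}
\label{lem:sun}
Let $\A$ be saturated and strongly chordal.
Then no circuit contained in a rotunda is special for the family of rotundas.
\end{lemma}

\begin{proof}
Let $\{p_1,\dots,p_k\}$ be a circuit in a rotunda $C$, and let $R$ be its closure.
It is round by Lemma \ref{lem:complete}(2).
Suppose that $U_i\cap R=\{p_i\}$ for rotundas $U_i$.

Root the tree of Lemma \ref{lem:tree} at $C$, and note that $U_i\neq C$.
Let $\B_i$ be the union of $U_i$ and its descendants, and $\B_i'$ the union of the other rotundas.
Then $\sn{\B_i}\cap\sn{\B_i'}=\sn{S_i}$ for a proper flat $S_i$ of $U_i$, and $p_i\in S_i$.
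For $j\ne i$, the rotunda $U_j$ is not a descendant of $U_i$, since otherwise $p_j\in\B_i\cap\B_i'\subseteq U_i$.
Hence $U_j\subseteq\B_i'$.

Since $U_i$ is full, it has a long line $L_i=\cl(p_i,v_i)$ with $v_i\notin S_i$.
The flat $\B_i'$ contains $R$ and all $v_j$ with $j\ne i$, but not $v_i$.
So the $v_i$ are independent modulo $\sn{R}$.

Let $H=z+\sum_jc_jv_j$ belong to $\A$, where $z\in\sn{R}$ and $c_i\ne0$ for some $i$.
Then $H\notin\B_i'$, so $H\in\B_i$.
Hence $H-c_iv_i\in\sn{\B_i}\cap\sn{\B_i'}$, and $H\in U_i$.
For $j\ne i$ this gives $H\in\B_j'$, so $c_j=0$.
Now $z\in\sn{U_i}\cap\sn{R}=\sn{p_i}$ by modularity, and $H\in L_i$.
Therefore $R\cup L_1\cup\dots\cup L_k$ is a flat and a sun, a contradiction.
\end{proof}

For the induction we prove a stronger statement.

\begin{theorem}
\label{thm:build}
Let $\A$ be supersolvable and saturated.
Let $\U$ be a family of round flats that contains the rotundas, and suppose that no circuit contained in a rotunda is special for $\U$.
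Then there are an MAT-labeling of $\A$ and a family $\F\supseteq\U\cup\{\varnothing\}$ of round flats with the following properties.
\begin{enumerate}[(F1)]
\item If $F\subsetneq F'$ are in $\F$, then some coatom of $F'$ containing $F$ is in $\F$.
\item Each $F\in\F$ is spanned by members of $\F$ of rank one.
\item No label on $F\in\F$ exceeds the largest exponent of $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the rank, the empty arrangement being trivial.
All round flats are complete by Proposition \ref{prop:classify}.

\emph{Choice of a coatom.}
If $\A$ is round, put $C=\A$ and $\A'=S=\varnothing$.
Otherwise let $C$ be a leaf of the tree of Lemma \ref{lem:tree}, let $S$ be its intersection with its neighbor, and let $\A'$ be the union of the other rotundas.
The flats $U\cap C$ with $U\in\U$ are modular in $C$, hence round, and they have no special circuit.
Proposition \ref{prop:nest} gives a coatom $Y_C\supseteq S$ of $C$.
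By Lemma \ref{lem:basic}(2), $Y=\A'\cup Y_C$ is a modular coatom of $\A$.

A round flat not contained in $Y$ lies in $C$.
So the members of $\U$ not contained in $Y$ form a chain $U_1\subset\dots\subset U_r=C$, and all $U\cap Y$ with $U\in\U$ are round.
The family of these intersections contains the rotundas of $Y$ and inherits the hypothesis on circuits.
By induction we get an MAT-labeling of $Y$ and a family $\F'$.

\emph{Choice of a flag.}
Put $m=\rank C$ and fix $P\in U_1\setminus Y$.
We claim that $\F'$ has a chain
\[
\varnothing=S_0\subset S_1\subset\dots\subset S_{m-1}=Y_C
\]
that contains all $U_i\cap Y$ and for which all flats $F_j=\cl(S_{j-1}\cup\{P\})$, $1\le j\le m$, are round.
By (F1), any chain in $\F'$ can be refined so that the ranks increase by one.
Roundness of the $F_j$ is automatic unless $C$ has braid type.

In braid type, $P$ is an edge $wu$, where $w$ is the vertex missing from $Y_C$.
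Let $U$ be the smallest $U_i$ of rank at least two.
Then $u$ is a vertex of the complete graph $U\cap Y$.
By (F2), some edge of $U\cap Y$ at $u$ is a member of $\F'$.
Take it as $S_1$ before refining.
Then all $F_j$ are complete graphs, and the claim follows.
Note that $F_j\cap Y=S_{j-1}$ and that each $U_i$ is one of the $F_j$.

\emph{The labeling.}
Let $e_1<\dots<e_m$ be the nonzero exponents of $C$.
By Lemma \ref{lem:complete}(4), $|F_j\setminus Y|=e_j$.
Number the elements of $\A\setminus Y$ so that
\[
F_j\setminus Y=\{H_1,\dots,H_{e_j}\}\qquad(1\le j\le m).
\]
If $s<t$ and $e_{j-1}<t\le e_j$, then $H_{st}\in S_{j-1}$.
By (F3), its label is at most $e_{j-1}<t$.
So Lemma \ref{lem:ext} extends the labeling to $\A$.

Put $\F=\F'\cup\{F_1,\dots,F_m\}$.
Properties (F2) and (F3) hold by construction.
A member of $\F$ properly contained in $F_j$ lies in $S_{j-1}$ or in $F_{j-1}$, which gives (F1).
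\end{proof}

We can now prove the results stated in \S\ref{sec:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1).
By Proposition \ref{prop:cover}, the maximal complete flats form a balanced cover.
By Proposition \ref{prop:coverSC}, they are the rotundas.
This gives (3).
Proposition \ref{prop:coverSC} also shows that (3) implies (2).
Finally, (2) implies (1) by Lemma \ref{lem:sun} and Theorem \ref{thm:build}, with $\U$ the family of rotundas.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Saturation, supersolvability and the absence of suns all pass to flats.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deform}]
For a clique $W$ of $G$, let $\A[W]$ be the flat of forms involving only variables indexed by $W$.
It is spanned by coordinate forms, any two of which span a long line, so it is round.
It is also full.
For $\A_G^q$ this is Lemma \ref{lem:complete}(1).
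For $\M(G,r)$, use the long lines $\cl(x_i,x_j)$ and $\{x_i-\zeta x_j,\,x_i-x_k,\,x_k-\zeta x_j\}$.

If $i$ and $j$ are nonadjacent, no form of $\A$ involves both $x_i$ and $x_j$.
So a round flat avoids one of these two variables.
Hence the rotundas are the flats $\A[W]$ with $W$ a maximal clique.

Suppose that $\A$ is MAT-free.
By Lemmas \ref{lem:forced} and \ref{lem:nospecial}, the rotundas have no special circuit.
By $(*)$, the maximal cliques of $G$ have no $\beta$-cycle.
So $G$ is strongly chordal by Theorem \ref{thm:TB}(2).

Conversely, let $G$ be strongly chordal.
By \cite[Theorems 5.5 and 5.12]{TT}, there are an edge-labeling $\mu$ and an ordering of the vertices with the following property.
The earlier neighbors of each vertex $v$ form a clique, and can be listed as $u_1,\dots,u_d$ so that $\mu(vu_j)=j$ and $\mu(u_iu_j)<j$ for $i<j$.

Put $n_j=jr+1$ for $\M(G,r)$, and $n_j=q^j$ for $\A_G^q$.
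The forms whose last variable is $x_v$ can be written as $x_v-a$.
Exactly $n_j$ of the forms $a$ involve only $x_{u_1},\dots,x_{u_j}$.
List the forms $a$ so that, for each $j$, these $n_j$ come first, and label $x_v-a$ by the position of $a$.
Then a form of $\A$ has label at most $n_k$ whenever $\mu\le k$ on all edges within its support.

Suppose that $a$ has position $t$ with $n_{j-1}<t\le n_j$.
Its differences with the earlier entries lie in $\A[\{u_1,\dots,u_j\}]$, so they have labels at most $n_{j-1}<t$.
Hence Lemma \ref{lem:ext} applies at each vertex in turn, and we have an MAT-labeling.
\end{proof}

\subsection{A localization that is not MAT-free}

The extension lemma also produces the counterexample.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $i=1,\dots,6$ we give a list $a_1,a_2,\dots$ of forms in $x_1,\dots,x_{i-1}$.
The arrangement $\A$ consists of all $x_i-a_t$, and $x_i-a_t$ has label $t$.
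The differences of the entries of each list are hyperplanes from earlier rows, so $\A$ is supersolvable.
The last column records, for $t=2,3,\dots$, the largest label of a difference $a_s-a_t$ with $s<t$.
It is always less than $t$, so $\A$ is MAT-free by Lemma \ref{lem:ext}.

In characteristic different from $2$, take
\[
\begin{array}{c|l|l}
i&a_1,a_2,\dots&\text{largest labels}\\ \hline
1&0&\\
2&x_1,\ 0,\ -x_1&1,1\\
3&x_2,\ x_1,\ 0,\ -x_1,\ -x_2&1,2,3,3\\
4&x_3,\ x_2,\ x_1,\ 0,\ -x_1,\ -x_3&1,2,3,4,5\\
5&x_1,\ x_2&1\\
6&x_2,\ x_3&1
\end{array}
\]
These are $19$ roots of type $B_6$.
The ones vanishing at $(1,1,1,-1,1,1)$ are
\begin{gather*}
x_2-x_1,\quad x_3-x_2,\quad x_3-x_1,\\
x_5-x_1,\quad x_5-x_2,\qquad x_6-x_2,\quad x_6-x_3,\qquad x_4+x_1,\quad x_4+x_3.
\end{gather*}
After a change of the sign of $x_4$, this localization is the graphic arrangement of the $3$-sun with central triangle $\{1,2,3\}$.

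In characteristic $2$, put $y=x_1+x_2$ and take
\[
\begin{array}{c|l|l}
i&a_1,a_2,\dots&\text{largest labels}\\ \hline
1&0&\\
2&0,\ x_1&1\\
3&0,\ x_1,\ x_2,\ y&1,2,2\\
4&x_3,\ x_3+x_1,\ x_3+x_2,\ x_3+y,\ 0,\ y&1,2,2,4,4\\
5&0,\ x_1&1\\
6&0,\ x_2&1
\end{array}
\]
The forms that do not involve $x_3$ make up a localization.
They are the differences along the edges of a $3$-sun with central vertices $0,x_1,y$ and outer vertices $x_5$, $x_1+x_6$, $x_4$.

In both cases the localization is not MAT-free, by Theorem \ref{thm:TT}.
\end{proof}

\section{Further remarks and open problems}
\label{sec:rem}

\begin{enumerate}[(A)]
\item Both implications between (1) and (2) in Theorem \ref{thm:main} fail without saturation.
Theorem \ref{thm:counter} gives an MAT-free arrangement with a sun.
In the other direction, Cuntz-M\"ucksch \cite{CM} give supersolvable arrangements of rank $3$ that are not MAT-free.
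These have no sun, since a sun has rank at least $5$.

\item Localization can fail already in rank $4$.
This is the least possible rank, because all arrangements of rank at most $2$ are MAT-free.
In characteristic $5$, use the following lists in the construction above.
For $i=1$ take $0$, and for $i=2$ the elements of $\FF_5x_1$.
For $i=3$ take the elements of $\FF_5x_1+\FF_5x_2$, starting with $\FF_5x_1$.
For $i=4$ take the previous list translated by $x_3$, followed by $0,\ x_1,\ x_2,\ 2x_1+2x_2$.
Lemma \ref{lem:ext} shows that the result is MAT-free.

The flat $F$ of forms not involving $x_3$ has nonzero exponents $1,4,5$.
The last four entries determine each of the six directions of $\FF_5^2$ exactly once.
So $\delta(F\setminus\{H\},H)\in\{3,5\}$ for all $H\in F$.
The element of label $5$ in an MAT-labeling of $F$ would need the value $4$.
We do not know a counterexample of rank $4$ in characteristic zero.

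\item For an ideal of a root system labeled by height, our root poset is the classical one.
Indeed, a cover relation of the classical poset adds a simple root, which produces a lower line.
Conversely, in a root system of rank two every nonsimple positive root is comparable with all other positive roots.
Lemma \ref{lem:ideal} and Theorem \ref{thm:poset}(1) thus extend the picture of \cite{ABCHT} to every MAT-free arrangement: the poset is graded, its ideals are free, and their exponents are dual to their height distributions.

\item For graphs, the ``only if'' part of Theorem \ref{thm:main} holds under the weaker hypothesis of MAT2-freeness \cite{CM}.
An MAT2-step adds independent hyperplanes $H_s,\dots,H_\ell$, satisfying the analogue of (MP2), to a free arrangement $\A'$ with exponents $d_1\le\dots\le d_\ell$, where $\delta(\A',H_j)=d_j$.
It is an MAT-step if $d_s=d_\ell$.

Suppose that $\A'=\A_{G'}$, that the $H_j$ are new edges, and that $d_s<d_\ell$.
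If $d_\ell$ has multiplicity $p$, the chordal graph $G'$ has exactly $p$ cliques of size $d_\ell+1$ \cite[Proposition 4.8]{TT}.
There are $p$ new edges $uv$ whose ends have $d_\ell$ common neighbors, and by chordality these neighbors form a clique.
So each such $uv$ links two of the $p$ cliques, whose sums of variables differ by $x_u-x_v$.
Any $p$ links among $p$ objects contain a cycle, and a cycle gives a linear dependence among the $H_j$, a contradiction.
Hence MAT2-free graphic arrangements are MAT-free.
By Theorem \ref{thm:counter}, MAT2-freeness is not closed under localization either.

\item Tran-Tsujie \cite[\S6(F)]{TT} proposed characterizing MAT-freeness through an analogue of the maximal cliques and their intersections.
Theorem \ref{thm:main}(3) does so for saturated arrangements.
The problem remains open for general supersolvable arrangements, and so does the classification of all MAT-free Weyl subarrangements of type $B$.

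\item A graphic localization of an MAT-free arrangement is free, so its graph is chordal.
Does every chordal graph occur in this way?
We also do not know whether every free saturated arrangement is supersolvable.
\end{enumerate}

\end{document}
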